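\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Semiregular automorphisms]{Semiregular automorphisms of order at least six in cubic vertex-transitive graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbieri, Grazian and Spiga proved that, with finitely many exceptions, a vertex-transitive group of automorphisms of a finite connected cubic graph contains a semiregular element of order at least $6$. We give a short proof of this theorem. We then determine by hand the exceptions with more than $1\,280$ vertices. The largest has $2\cdot 5^{34}$ vertices.
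\end{abstract}
\maketitle

\section{Introduction}

A permutation is \emph{semiregular} if its cycles all have the same length. Maru\v{s}i\v{c}~\cite{Mar} asked whether every vertex-transitive graph with at least two vertices has a non-identity semiregular automorphism. This is the graph-theoretic form of the Polycirculant Conjecture.

For cubic graphs the answer is positive~\cite{MS}, and one can ask how large the order of such an automorphism can be made. Cameron, Sheehan and Spiga~\cite{CSS} obtained order greater than $2$ and conjectured that the best order grows with the graph. Spiga~\cite[Section~5]{Spi} refuted this with an infinite family in which no semiregular automorphism has order greater than $6$. Barbieri, Grazian and Spiga~\cite{BGS} showed that $6$ is the correct value.

\begin{thm}\label{thm1}
As $\Gamma$ ranges over the finite cubic vertex-transitive graphs,
\[\liminf_{|V\Gamma|\to\infty}\ \max\{o(g)\mid g\in\Aut(\Gamma)\text{ semiregular}\}=6.\]
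\end{thm}

Call a pair $(\Gamma,G)$ \emph{exceptional} if $\Gamma$ is a finite connected cubic graph, $G\le\Aut(\Gamma)$ is vertex-transitive, and $G$ has no semiregular element of order at least $6$. In~\cite{BGS}, Theorem~\ref{thm1} is deduced from Spiga's family and the following classification.

\begin{thm}\label{thm2}
An exceptional pair $(\Gamma,G)$ with $|V\Gamma|>1\,280$ satisfies one of the following.
\begin{enumerate}[\rm(i)]
\item $|V\Gamma|=|G|=2\,560$, and the pair is that of Example~\ref{exA}.
\item $|V\Gamma|=65\,610$ and $|G|=131\,220$. Up to isomorphism there is at most one such pair.
\item $|V\Gamma|=2\cdot5^\ell$ and $|G|=4\cdot 5^\ell$ with $\ell\le34$, and the pair arises from Example~\ref{exB}.
\end{enumerate}
\end{thm}

\begin{ex}\label{exA}
Let $D$ be the dihedral group of order $10$, generated by involutions $s,s'$, and let $\sigma\in\F_2D$ be the sum of its five rotations. Let $W=\F_2D/\sigma\F_2D$, and let $w\in W$ be the image of $1$. Take $G=W\rtimes D$ and $\Gamma=\mathrm{Cay}(G,\{s,s',w\})$.
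\end{ex}

\begin{ex}\label{exB}
Let $P=\gen{u,v}\ne1$ be a finite group of exponent $5$ having an automorphism $a$ with $u^a=v$ and $v^a=u^{-1}$. Put $G=P\rtimes\gen a$, $H=\gen{a^2}$ and $b=ua^2$. The vertices of $\Gamma$ are the cosets $Hg$, and $Hg$ is adjacent to $Hag$, $Hbg$ and $Hba^2g$. Every involution of $G$ is conjugate to $a^2$ and so fixes a vertex. Hence the pair is exceptional. We may take for $P$ the largest finite $2$-generator group of exponent $5$, so the value $\ell=34$ occurs.
\end{ex}

The proof in~\cite{BGS}, the only one we know, studies a minimal counterexample. It uses the census~\cite{PSV}, split Praeger--Xu graphs, classifications of amalgams, and machine computations of finitely presented groups and of iterated group extensions. We use none of these. Instead we show directly that an exceptional $G$ has a subgroup with few orbits whose elements all have order at most $5$. The main new step is Lemma~\ref{two}, which shows that $G$ itself is such a subgroup when a normal $2$-subgroup fails to be semiregular and $G$ is not arc-transitive. Theorem~\ref{thm1} then follows from the restricted Burnside problem (Section~\ref{sec3}). Section~\ref{sec4} refines the same case division to prove Theorem~\ref{thm2}.

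Several ideas are borrowed. Lifting semiregular elements from normal quotients, and the appeal to the restricted Burnside problem, come from~\cite{Spi}. Non-semiregular abelian normal subgroups were studied in~\cite{MSV}. From~\cite{BGS} we take the use of groups with small element orders, the semiregular rotation (found there for split Praeger--Xu graphs), the inversion of a normal subgroup by an edge-reversing involution, and the two generators in case~(iii). That involution is obtained in~\cite{BGS} from Djokovi\'c's amalgams. We obtain it by the $s$-arc argument of Tutte~\cite{Tut}.

\begin{remark}
Theorem~\ref{thm2} gives the rows of~\cite[Table~1]{BGS} with more than $1\,280$ vertices. The other rows are the output of a scan of the census, which we neither repeat nor use. That table also records orders of full automorphism groups and the numbers of graphs with $6\,250$ and $31\,250$ vertices. We do not recompute these data; Example~\ref{exB} describes all the pairs in~(iii) at once.
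\end{remark}

\section{Main ingredients}

\subsection{Permutations}
Let $G$ be a finite transitive group with point stabilizer $H$, and let $N$ be a semiregular normal subgroup. Call an element of $G/N$ \emph{free} if none of its non-identity powers lies in a conjugate of $HN/N$, that is, fixes an $N$-orbit. It suffices to test powers of prime order. Thus elements of order prime to $|H|$ are free, and so is a product of commuting free elements of coprime orders. If $gN$ is free, then $N\gen g$ is semiregular.

Suppose for the rest of this subsection that $G$ has no semiregular element of order at least $6$. Then
\begin{equation}\label{free}
\text{if $gN$ is free of order $m$, then $m\le5$; if also $m\ge3$, then $o(g)=m$.}
\end{equation}
We use this throughout, often without mention. The next lemma is needed only in Section~\ref{sec4}.

\begin{lem}\label{norm}
Let $W=N/N_1$ be a chief factor of $G$ that is a $p$-group, and let $c\in G/N$ have order $m=p^k\ge3$. Then $1+c+\dots+c^{m-1}$ annihilates $W$. In particular, $\gen c$ is not a complement in a Frobenius subgroup of $G/N$ whose kernel acts non-trivially on $W$.
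\end{lem}
\begin{proof}
If $g\in G/N_1$ lifts $c$ and $w\in W$, then $(gw)^m=g^mw^{1+c+\dots+c^{m-1}}$. So if the operator is non-zero, some lift has order $mp>5$. Its subgroup of order $p$ lies in $W$, so it is free, against~\eqref{free}. In the Frobenius situation $W$ has a regular $\gen c$-submodule \cite[Theorem~15.16]{Isa}, on which the operator is non-zero.
\end{proof}

\subsection{Graphs}
Let $\Gamma$ be a connected cubic graph with $n$ vertices, let $G\le\Aut(\Gamma)$ be vertex-transitive, let $\alpha$ be a vertex, and put $H=G_\alpha$. For $M\unlhd G$, the graph $\Gamma/M$ has the $M$-orbits as vertices, two distinct orbits being adjacent if an edge joins them. Connectedness shows that edge-stabilizers are $2$-groups, and also that
\begin{equation}\label{conn}
\text{if $M\unlhd G$ and $M_\alpha$ fixes every neighbour of $\alpha$, then $M$ is semiregular.}
\end{equation}
If $H\ne1$, there are therefore two possibilities.

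\emph{$G$ is arc-transitive.} Then $|H|=3\cdot2^k$. Fix a neighbour $\beta$ of $\alpha$ and elements $x\in G_\alpha$, $y\in G_\beta$ of order $3$. The group $\gen{x,y}$ is edge-transitive, so
\begin{equation}\label{index}
|G:\gen{x,y}|\text{ is a power of }2.
\end{equation}
If $M\unlhd G$ is not semiregular, then $M_\alpha$ is transitive on the neighbours of $\alpha$, and $M$ has at most two orbits.

\emph{$G$ is of matching type.} By this we mean that $H$ is a non-identity $2$-group. It fixes one neighbour $\alpha'$ of $\alpha$ and swaps the other two, $\beta$ and $\gamma$. The map $\delta\mapsto\delta'$ defines a $G$-invariant perfect matching, and $G$ is transitive on the arcs in the matching and on the arcs outside it. Let $a$ and $b$ be any elements reversing $\{\alpha,\alpha'\}$ and $\{\alpha,\beta\}$. Then $a^2\in H$, $b^2\in G_{\alpha\beta}$ and $G=\gen{H,a,b}$.

\begin{lem}\label{dih}
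Let $G$ be of matching type and let $M\unlhd G$ satisfy $\beta^M=\gamma^M$, as happens when $M$ is not semiregular. Then $K=MH$ is normal in $G$. The group $G/K$ is regular on the $M$-orbits, and is generated by the elements $aK$ and $bK$ of order at most $2$.
\end{lem}
\begin{proof}
The stabilizer $K$ of the orbit $\alpha^M$ fixes the orbits $(\alpha')^M$ and $\beta^M=\gamma^M$. By connectedness it fixes every $M$-orbit.
\end{proof}

\begin{lem}\label{inv}
If $G$ is of matching type, then one of $a,b$ can be chosen to be an involution.
\end{lem}
\begin{proof}
Write $\delta\to\varepsilon$ if $\varepsilon$ is a neighbour of $\delta'$ other than $\delta$. This digraph has $2^sn$ walks of length $s$. Take the largest $s\ge0$ such that $G$ is transitive on them, and a walk $\delta_0\to\dots\to\delta_s$.

By maximality, an element $g$ fixing a walk of length $s$ fixes both of its continuations. By induction, $g$ fixes the set $U$ of vertices reachable from that walk pointwise. Reachability is symmetric in a finite vertex-transitive digraph, so $U\cup U'$ is closed under adjacency in $\Gamma$. Hence $g=1$.

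Now $\delta_s'\to\dots\to\delta_0'$ is also a walk, so some $t\in G$ maps each $\delta_i$ to $\delta_{s-i}'$. Then $t^2$ fixes each $\delta_i$, so $t^2=1$. Moreover $t$ reverses the middle edge of $\delta_0,\delta_0',\dots,\delta_s,\delta_s'$. A conjugate of $t$ is the required element.
\end{proof}

\subsection{Groups}
We quote the following results. Only (A) and (B) are needed for Theorem~\ref{thm1}.
\begin{enumerate}[(A)]
\item The non-abelian simple $\{2,3,5\}$-groups are $\Alt(5)$, $\Alt(6)$ and $\mathrm{PSp}_4(3)$ (\cite{Her} and the Classification of Finite Simple Groups).
\item The order of a finite $d$-generator group of exponent dividing $60$ is bounded in terms of $d$~\cite{VL}.
\item A finite group whose elements have order at most $5$ is one of the following \cite{BS,GM,New,ZM}:
\begin{enumerate}[(a)]
\item a $p$-group, $\Alt(5)$ or $\Alt(6)$;
\item a Frobenius group whose kernel is a $p$-group and whose complement is $C_2$, $C_3$, $C_4$, $C_5$ or $Q_8$;
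\item $W\rtimes D$, where $W\ne1$ is an elementary abelian $2$-group and $D$ is dihedral of order $6$ or $10$, or $D=\mathrm{SL}_2(4)\cong\Alt(5)$ and $W$ is a direct sum of natural modules.
\end{enumerate}
\item A group of exponent $4$ generated by three involutions is finite of class at most $4$~\cite{Wri}. Groups of exponent $3$ satisfy the law $[g,h,h]=1$~\cite{VL}. The largest finite $2$-generator group of exponent $5$ has order $5^{34}$~\cite{HWW}.
\item In characteristic $5$, the non-trivial irreducible modules of $\Alt(6)$ have dimensions $5,5,8,10$~\cite{JLPW}. Those of dimension $5$ and $10$ are projective. The remaining one, restricted to $\Alt(5)$, has the projective module of dimension $5$ as a constituent. So on each of them an element of order $5$ has a Jordan block of size $5$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

\begin{hyp}\label{hyp}
The pair $(\Gamma,G)$ is exceptional and $n>18$.
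\end{hyp}

We assume this in Lemma~\ref{two} and Proposition~\ref{struct}. Elements of prime order at least $5$ are semiregular, so $G$ is a $\{2,3,5\}$-group.

\begin{lem}\label{two}
Suppose that $G$ is of matching type and that $O=O_2(G)$ is not semiregular. Then $H\le O$, and every element of $G$ has order at most $5$.
\end{lem}
\begin{proof}
By Lemma~\ref{dih}, $OH$ is a normal $2$-subgroup, so $H\le O$. Choose $N\unlhd G$ inside $O$, maximal subject to $\beta^N\ne\gamma^N$. Then $N\neq O$, and $N$ is semiregular by~\eqref{conn}. Let $M/N$ be a minimal normal subgroup of $G/N$ inside $O/N$. It is elementary abelian and central in $O/N$. As $\beta^M=\gamma^M$, Lemma~\ref{dih} applies to $K=MH$.

The squares in $K/N$ generate $N\Phi(H)/N$, so $N\Phi(H)\unlhd G$. Its vertex-stabilizer $\Phi(H)$ fixes the neighbours of $\alpha$, and is trivial by~\eqref{conn}. Thus $K/N$ has exponent $2$. If $g^2\in K$, then $g$ is a $2$-element with $g^4\in N$. Hence $g^4=1$, for otherwise $g$ would be semiregular of order at least $8$.

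We may therefore assume that $G/K$ is dihedral of order $2r\ge6$. Let $\rho K$ be any generator of $\gen{abK}$. We claim that $\rho N$ is free. The group $M\gen\rho$ has two orbits, and they are exchanged by $\delta\mapsto\delta'$. Suppose that a power $g$ of $\rho$ fixes an $N$-orbit. Then $g\in K$, so $gN$ centralizes $M\gen\rho/N$. Hence $g$ fixes all the $N$-orbits in one orbit of $M\gen\rho$, and by the matching it fixes all $N$-orbits. Since $\beta^N\ne\gamma^N$, the kernel of $G$ on the $N$-orbits is semiregular by~\eqref{conn}, so it equals $N$. Thus $g\in N$, proving the claim.

It follows that $r\le o(\rho)\le5$. For $r\in\{3,4,5\}$, each element of $G/K$ has order at most $2$ or generates $\gen{abK}$. So every element of $G$ has been accounted for.
\end{proof}

\begin{prop}\label{struct}
One of the following holds, with $H\ne1$ in the last three cases.
\begin{enumerate}[\rm(1)]
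\item $H\le O_2(G)$, and every element of $G$ has order at most $5$.
\item $G$ is of matching type, $O_2(G)\ne1$ is semiregular, and $G/O_2(G)$ is a Frobenius group of order $6$, $10$ or $20$.
\item $G$ is soluble and has a semiregular normal subgroup $N$ with at most two orbits. If $G$ is of matching type, then its Fitting subgroup $P$ is a $p$-group with $p$ odd, and $P\le N$.
\item The soluble radical $R$ of $G$ is semiregular, $\Gamma/R$ is cubic, and $G/R$ is almost simple with socle $\Alt(5)$ or $\Alt(6)$.
\end{enumerate}
\end{prop}
\begin{proof}
If $H=1$, then (1) holds. Assume $H\ne1$.

\smallskip\emph{$G$ is insoluble.} The kernel of $G$ on $\Gamma/R$ lies in the soluble group $RH$, and connected graphs of valency at most $2$ have soluble automorphism groups. So $\Gamma/R$ is cubic, and $R$ is semiregular by~\eqref{conn}. Use bars for images in $G/R$. The simple factors of the socle of $\bar G$ are given by (A).

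Suppose that there are at least two factors. An element of order $3$ in one factor commutes with an element of order $5$ in another, so it is not free. Hence $G$ is arc-transitive, and by Sylow's theorem in $H$ each of $\bar x,\bar y$ lies in a single factor. Then $\gen{\bar x,\bar y}$ lies in one factor or has order $9$. Its index is divisible by $5$, against~\eqref{index}.

Suppose that the socle is $\mathrm{PSp}_4(3)$. A regular unipotent element has order $9$, so its cube, a transvection, is not free. As before, $G$ is arc-transitive and $\bar x,\bar y$ are transvections. Two transvections either commute or generate $\mathrm{SL}_2(3)$, again against~\eqref{index}. So (4) holds.

\smallskip\emph{$G$ is soluble and arc-transitive.} Let $N$ be maximal among the semiregular normal subgroups, and let $M/N$ be a minimal normal subgroup of $G/N$. As $M$ is not semiregular, $M/N$ is an elementary abelian $3$-group, $M_\alpha=\gen x$, $M_\beta=\gen y$, and every $M$-orbit contains $\alpha$ or $\beta$. So the only non-free elements of $M/N$ lie in $\gen{xN}$ or $\gen{yN}$.

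If these two subgroups differ, then $(xy)^3=(xy^{-1})^3=1$ by~\eqref{free}. That is, $xx^{y^{-1}}x^y=xx^yx^{y^{-1}}=1$, so $\gen{x^y,x^{y^{-1}}}$ is abelian and contains $x$. Then the edge-transitive group $\gen{x,y}$ has order at most $27$, and $n\le18$. So the two subgroups coincide and are normal in $G/N$. Hence $M=NM_\alpha$, the groups $N$ and $M$ have the same orbits, and (3) holds.

\smallskip\emph{$G$ is soluble and of matching type.} All elements of odd order are semiregular. Put $O=O_2(G)$. If $O$ is not semiregular, Lemma~\ref{two} gives (1).

Suppose that $O\ne1$ is semiregular. Then subgroups of odd order act fixed-point-freely on $O$, so their Sylow subgroups are cyclic. The Fitting subgroup of $G/O$ has odd order, so it is cyclic, of order $3$ or $5$. It is self-centralizing, and $H$ embeds in $G/O$. This gives (2).

Suppose that $O=1$. There is no element of order $15$, so the Fitting subgroup $P$ is a $p$-group with $p$ odd, and $C_G(P)\le P$. A semiregular involution centralizes no element of order $p$. Hence
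\begin{equation}\label{invert}
\text{a semiregular involution inverts $P$, and so is central modulo $P$.}
\end{equation}
Let $N\ge P$ be maximal among the semiregular normal subgroups, and let $M/N$ be a minimal normal subgroup of $G/N$. Then $M_\alpha\ne1$, so $M/N$ is a $2$-group, and Lemma~\ref{dih} applies to $K=MH$. Let $t\in\{a,b\}$ be an involution. If $t\notin K$, then $N\gen t$ is semiregular, and normal by~\eqref{invert}, against the choice of $N$. So $t\in K$ and $|G:K|\le2$. Then $G/N$ is a $2$-group, $|M:N|=2$ and $M=NM_\alpha$. Thus $N$ has $|G:K|\le 2$ orbits, and (3) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Assume Hypothesis~\ref{hyp}. In the four cases of Proposition~\ref{struct}, let $Y$ be $G$, $O_2(G)$, $N$ and $R$ respectively. The elements of $Y$ have order at most $5$, and $Y$ has $m\le|\Aut(\Alt(6))|=1\,440$ orbits. Choose a representative of each orbit. For each neighbour of a representative, choose an element of $Y$ carrying some representative to it. These at most $3m$ elements generate a group $Y_0$. The union of the $Y_0$-orbits of the representatives is closed under adjacency, so $n\le m|Y_0|$. By (B), the number of vertices in an exceptional pair is bounded.

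This gives the lower bound $6$ for connected graphs. A large disconnected vertex-transitive graph has either large components, on which we act diagonally, or at least six components, which we permute cyclically. The upper bound is given by Spiga's family.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

We begin with two estimates for $p$-groups. In both, $L=\bigoplus L_j$ is the Lie algebra over $\F_p$ of the lower central series $(\gamma_j)$. The second uses the eigenvector method of Higman~\cite{Hig}.

\begin{lem}\label{four}
A group of exponent dividing $4$, generated by three involutions or by an involution and one other element, has order at most $2^{10}$.
\end{lem}
\begin{proof}
Let $U=\gen{r,s,t}$ be the largest such group generated by three involutions. Put $A=[s,t]$, $B=[t,r]$ and $C=[r,s]$. As $\gen{s,t}$ is dihedral of order at most $8$, we have $A^2=1$ and $A$ commutes with $s$ and $t$; similarly for $B$ and $C$. So $L_1$ and $L_2$ have dimension at most $3$, and $L_3$ is spanned by $[A,r],[B,s],[C,t]$, whose sum is zero. The Jacobi identity gives $[A,r,s]=[A,C]$ and its symmetric versions, whence $[A,r,r]=[B,s,r]+[C,t,r]=0$. Thus $L_4$ is spanned by $[A,B],[B,C],[C,A]$.

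By (D), $\gamma_5=1$. So $\gamma_3$ centralizes $\gamma_2$, and it has exponent at most $2$, being generated by $\gamma_4$ and elements such as $[A,r]=(Ar)^2$. Since $(rst)^2\in ABC\gamma_3$, we obtain $1=(ABC)^2=[A,B][B,C][C,A]$. Hence $|U|\le2^{3+3+2+2}$.

If $X=\gen{r,g}$ with $r^2=1$, put $s=grg^{-1}$ and $t=g^2$. Then $\gen{r,s,t}$ has index at most $2$ in $X$, and $(rst)^2=(rg)^4=1$. This relation fails in $U$, as its dihedral quotient with $t=1$ shows. So $|X|\le2\cdot2^9$.
\end{proof}

\begin{lem}\label{five}
Let $P\ne1$ be a finite $p$-group with a fixed-point-free automorphism $\phi$ of order $5$, generated by the elements $v_i=v^{\phi^i}$. Suppose that $P$ has exponent $3$, or that $P$ has exponent dividing $4$ and $v^2=1$. Then $|P|$ is $p^4$ or $p^8$.
\end{lem}
\begin{proof}
The automorphism $\phi$ has no eigenvalue $1$ on $L$, so each $\dim L_j$ is a multiple of $4$. Adjoin a primitive fifth root of unity $\omega$, and write $v_i=\sum_{k=1}^4\omega^{ik}e_k$ in $L_1$, with $e_k$ in the $\omega^k$-eigenspace. The $e_k$ span $L_1$, and a bracket vanishes if its indices sum to $0$ modulo $5$. So $L_2$ is spanned by the four brackets $[e_{3k},e_{4k}]$, with indices modulo $5$. It suffices to show that $L_3=0$.

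For exponent $3$, the triple bracket is alternating by (D). Any three distinct indices include two with sum $5$, so $L_3=0$.

For $p=2$, the group $\gen{v_i,v_j}$ has class at most $2$, so $(\operatorname{ad}v_i)^2$ annihilates $L_1$ for all $i$. The coefficient of $\omega^{2i}$ in this operator is $(\operatorname{ad}e_1)^2+\operatorname{ad}[e_3,e_4]$, which therefore also annihilates $L_1$. Thus $[e_3,e_4,e_j]=[e_j,e_1,e_1]=0$ for $j=1,3,4$. The same holds with all indices multiplied by any $k\ne0$. Taking $k=3$ and $j=1$ gives $[e_4,e_2,e_3]=0$, and then $[e_3,e_4,e_2]=0$ by the Jacobi identity. By symmetry, $L_3=0$.
\end{proof}

\begin{hyp}
For the rest of the paper, $(\Gamma,G)$ is exceptional and $n>1\,280$.
\end{hyp}

\begin{lem}\label{cay}
If $X\le G$ is regular, then $(\Gamma,X)$ is the pair of Example~\ref{exA}. If moreover $X$ has a subgroup of index at most $2$ that is normal in $G$, then $G=X$.
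\end{lem}
\begin{proof}
We have $\Gamma=\mathrm{Cay}(X,S)$, where $S$ consists of three involutions, or of an involution $t$ and a pair $g^{\pm1}$. We go through (C). Case (a) is excluded by Lemma~\ref{four}, since $n$ is even.

In case (b), let $Q$ be the kernel. If the complement has odd order, then $t\in Q$ and $X=\gen{t,g}$. For $o(g)=3$ we have $(tg)^3=1$, so $n\le12$. For $o(g)=5$, Lemma~\ref{five} gives $n\le5\cdot2^8=1\,280$. If the complement has even order, then all involutions invert $Q$ and lie in a single coset of $Q$. If $S=\{t_1,t_2,t_3\}$, then $Q=\gen{t_1t_2,t_1t_3}$ and $n\le50$. If $g\in Q$, then $X$ is dihedral and $n\le 10$. If $o(g)=4$, then $Q=\gen{f,f^g}$ with $f=tg^2$, and $n\le100$.

So $X=W\rtimes D$ as in (c). For $z\in D$ of order $3$ or $5$ we have $C_W(z)=1$, and hence $N_X(\gen z)\le D$. We claim that $X=\gen{X_0,t}$, where $t\in S$ is an involution and $X_0$ normalizes a subgroup of order $3$ or $5$. If $S$ consists of involutions, two of them do not commute modulo $W$, and their product has order $3$ or $5$; let them generate $X_0$. Otherwise take $X_0=\gen g$ if $o(g)$ is odd, and $X_0=\gen{tg}$ if $o(g)=4$. Conjugating, assume $X_0\le D$, and write $t=wd$ with $w\in W$, $d\in D$. Then $w$ generates $W$ as a $D$-module.

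Suppose that $d\ne1$, so that $d$ is an involution fixing $w$. If $D$ is dihedral, then $w$ has at most five $D$-conjugates, and their product is trivial. If $D=\mathrm{SL}_2(4)$, the fixed space of $d$ on the natural module is a line, so $w$ lies in a diagonal copy of that module. In both cases $|W|\le16$ and $n\le960$.

Hence $d=1$. Then $D=X_0$ is dihedral of order $2q$, and $S=\{s,s',w\}$ with $D=\gen{s,s'}$. The sum $\sigma$ of the rotations annihilates $W$, so $W$ is a quotient of $\F_2D/\sigma\F_2D$, which has dimension $2(q-1)$. As $n>1\,280$, we get $q=5$ and $\dim W=8$. This is Example~\ref{exA}.

Under the last assumption, $W\unlhd G$. The graph $\Gamma/W$ is a $10$-cycle, and the neighbours of a vertex lie in distinct $W$-orbits. By~\eqref{conn}, $G/W$ acts faithfully on this cycle. It contains no rotation of order $10$, since that would be free. So $|G/W|=10$ and $G=X$.
\end{proof}

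If $H=1$, Lemma~\ref{cay} gives (i). Assume $H\ne1$. We take the cases of Proposition~\ref{struct} in turn.

\subsection{All elements of $G$ have order at most $5$}
Here $G$ is of matching type and $G/O_2(G)$ is generated by the images of $a$ and $b$. By (C), either $G$ is a $2$-group, or $G=W\rtimes D$ with $D$ dihedral of order $2q$.

If $G$ is a $2$-group, replace it by a minimal transitive subgroup. This is not regular, by Lemma~\ref{cay}. Every maximal subgroup is normal and intransitive, so it contains $H$. Thus $H\le\Phi(G)$ and $G=\gen{a,b}$. Lemmas~\ref{inv} and~\ref{four} give $n\le2^{10}$, a contradiction.

In the second case, let $W_0\le W$ be the normal closure of $H$. Then $G/W_0$ is dihedral and has an element of order $q|W:W_0|$, so $W_0=W$. As $W\gen a$ normalizes $H$, the conjugates of $H$ are the groups $H_i=H^{(ab)^i}$ for $0\le i<q$. Since $H_1=G_\beta$, each $H_i\cap H_{i+1}$ has index $2$ in $H_{i+1}$. Hence $n=2q|W:H|\le2q\cdot2^{q-1}\le160$, a contradiction.

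\subsection{$G/O_2(G)$ is a Frobenius group}
Elements of order $5$ act fixed-point-freely on $O_2(G)$, so Lemma~\ref{norm} excludes the order $20$. Then $|H|=2$, and $G$ has a regular subgroup of index $2$, against Lemma~\ref{cay}.

\subsection{$N$ has at most two orbits}
By Lemma~\ref{cay}, $N$ has exactly two orbits, so $K=NH$ has index $2$ in $G$. By the same lemma,
\begin{equation}\label{noinv}
\text{every involution of $G/N$ lies in $K/N$.}
\end{equation}

Suppose that $G$ is arc-transitive. As $K/N\cong H$, we have $NO_2(H)\unlhd G$, so $O_2(H)=1$ by~\eqref{conn}. Then $H$ is $C_3$ or $\Sym(3)$, and $G/N$ has order $6$ or is $\Sym(3)\times C_2$. This contradicts~\eqref{noinv}.

So $G$ is of matching type. The group $NG_{\alpha\beta}$ has index $2$ in $K$. It has at most two conjugates in $G$, and their intersection is $N$ by~\eqref{conn}. If $G_{\alpha\beta}\ne1$, then $G/N$ has order $8$ and a non-normal subgroup of order $2$, so it is dihedral, against~\eqref{noinv}. Thus $|H|=2$, $b^2=1$ and $G/N\cong C_4$. It follows that $b\in K$, that $H=\gen{a^2}$, and that
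\[G=\gen{a,b}=N\rtimes\gen a.\]
By (C), either $N=P$ or $N$ is a Frobenius group with kernel $P$.

Suppose that $|N|$ is even. Then $G/P$ is a non-cyclic $2$-group generated by $aP$ and $bP$, so $bP$ and $a^2bP$ lie outside $\Phi(G/P)$. Involutions fixing a vertex are conjugate to $a^2$, and so map into $\Phi(G/P)$. By~\eqref{invert}, $b$ inverts $P$ and $bP$ is central. Then the coset $a^2bP$ contains an involution, which also inverts $P$. So $a^2$ centralizes $P$, a contradiction.

Hence $|N|$ is odd, and $b=ua^2$ with $u\in N$. Put $v=u^a$. From $b^2=1$ we get $v^a=u^{-1}$, so $a$ normalizes $\gen{u,v}$ and $N=\gen{u,v}$. If $N$ is a $3$-group, then it has exponent $3$, so $|N|\le27$ and $n\le54$. If $N$ is a $5$-group, we have Example~\ref{exB}, and (D) gives (iii).

Otherwise $N/P$ has order $3$ or $5$ and is inverted by $a^2$. So $G/P$ is the Frobenius group of order $20$, and $p=3$. The group $N$ is generated by an element of order $5$ and an element of $P$, so $|P|\in\{3^4,3^8\}$ by Lemma~\ref{five}. As $n=10|P|>1\,280$, we have the orders in (ii).

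For uniqueness, note that the triple $(G,a,b)$ determines the pair. Replace $a$ by $a^{-1}$ if necessary, so that $a$ acts on $N/P$ by squaring. Then $(aP,bP)$ is determined up to conjugacy in the Frobenius group. Given two such triples, consider $\gen{(a_1,a_2),(b_1,b_2)}\le G_1\times G_2$. It is again an extension of a group of exponent $3$ by the Frobenius group, with elements of order $5$ acting fixed-point-freely. The argument just given bounds its order by $20\cdot3^8$. So it is the graph of an isomorphism between the triples.

\subsection{$G$ is insoluble}
Let $T$ be the socle of $\bar G=G/R$. If $R=1$, then $n\le1\,440/2$. So there is a chief factor $W=R/R_1$ of $G$, which is a $p$-group.

Suppose that $T$ centralizes $W$. If $p\ne5$, then $G/R_1$ has a free element of order $5p$. If $p=5$, the preimage of $T$ in $G/R_1$ is $W\times T$, because the Schur multiplier of $T$ has order prime to $5$. Its elements of order $3$ are then not free, so $G$ is arc-transitive. The images of $x$ and $y$ lie in the factor $T$, against~\eqref{index}.

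So $T$ acts faithfully on $W$, and we apply Lemma~\ref{norm}. The subgroup $\Alt(4)$ of $T$ excludes $p=3$. If $p=2$, the Frobenius subgroups $3^2{:}4\le\Alt(6)$ and $5{:}4\le\Sym(5)$ force $\bar G=\Alt(5)$. If $p=5$, then (E) forces $T=\Alt(5)$. In that case the preimage of $T$ is vertex-transitive. Otherwise a transposition of $\bar G=\Sym(5)$ would be free, so it would invert $W$ and be central in $\bar G$.

Replacing $G$ by the preimage of $T$, we may assume that $\bar G=\Alt(5)$. Still $H\ne1$, by Lemma~\ref{cay}. As $\Gamma/R$ is cubic, vertex- and edge-stabilizers embed in $\bar G$. In particular an edge-stabilizer has order $2$ or is a four-group.

If $H=\gen x$ has order $3$, then $G=\gen{x,t}$ for an involution $t$. As $\bar x\bar t$ must have order $5$, so does $xt$. Hence $G$ is a quotient of the $(2,3,5)$ triangle group, and $|G|\le60$.

Otherwise $G=\gen{V,s}$, with $V$ a four-group and $s$ an involution. Indeed, in matching type we have $|H|=2$, and we take $V=G_{\{\alpha,\alpha'\}}$ and $s=b$. In the arc-transitive case we have $H\cong\Sym(3)$, and we take $V=G_{\{\alpha,\beta\}}$ and an involution $s\in H\setminus V$. In $\Alt(5)$, the products of $\bar s$ with the three involutions of $\bar V$ have orders $3,5,5$. The same holds in $G$: each product is free modulo $R$, except that in the arc-transitive case the one of order $3$ lies in $H$. So $G$ is a quotient of the Coxeter group of type $H_3$, and $|G|\le120$. This contradiction completes the proof of Theorem~\ref{thm2}.\qed

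\end{document}
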